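\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{property}{Property}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\DMI}{\mathrm{DMI}_\infty}

\title{On the absence of points of zero Maslov index for conformally symplectic flows without twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent On the cotangent bundle of any closed manifold of dimension at least three we construct a smooth dissipative conformally symplectic flow, with a compact global attractor, for which no point has zero asymptotic Maslov index. In particular no ergodic measure has zero index. This answers in the negative, for cotangent bundles, a problem left open by Arnaud, Florio and Roos. We also construct Hamiltonian flows for which the zero section has a bounded orbit and no ergodic measure has zero index.
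\end{abstract}

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $d$, and let $\omega$ be the canonical symplectic form of $T^*M$. Given a smooth function $H:T^*M\to\R$ and a constant $\alpha\ge0$, consider the system
\begin{equation}\label{eq:sys}
\dot q=\partial_pH,\qquad \dot p=-\partial_qH-\alpha p .
\end{equation}
Its flow $(\phi_t)$ is conformally symplectic: $\phi_t^*\omega=e^{-\alpha t}\omega$. It is Hamiltonian if $\alpha=0$ and dissipative if $\alpha>0$. The \emph{asymptotic Maslov index} $\DMI(z)$ of a point $z$, which goes back to Ruelle \cite{Rue}, is the mean rate at which the linearized flow along the orbit of $z$ makes a Lagrangian subspace cross the vertical. It exists almost everywhere for every compactly supported invariant probability measure, and its integral is the index of the measure.

For Hamiltonians that are convex in the fibres, the minimizing orbits of Aubry--Mather theory have zero index; see \cite{CGIP} for the index in that setting. Florio \cite{Flo} found points of zero index on every $\mathcal C^1$ essential curve of the annulus, for maps that turn all vertical vectors in the same direction. Arnaud, Su and Zavidovique \cite{ASZ} showed that every orbit of a dissipative flow has zero index when the global attractor is a Lipschitz Lagrangian graph.

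The most general existence results are due to Arnaud, Florio and Roos \cite{AFR}. Let $\mathcal L$ be a Lagrangian submanifold, Hamiltonianly isotopic to a graph, whose forward orbit is relatively compact. They prove that the $\omega$-limit set of $\mathcal L$ always carries an invariant measure of zero index (Corollary 1.1 there). If the flow \emph{twists the vertical}, which is a weak form of convexity, they also obtain a point and an ergodic measure of zero index (Theorems 1.2 and 1.3 there). Without the twist condition they leave open whether the measure can be chosen ergodic, and whether there is even one point of zero index; see the paragraph after their Corollary 1.2. Our main result is that both can fail.

\begin{theorem}\label{thm:1}
Let $d\ge3$ and $\alpha>0$. There exists $H\in\mathcal C^\infty(T^*M)$ such that the flow of \eqref{eq:sys} is complete, has a compact global attractor, and has the following properties.
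\begin{enumerate}
\item[(1)] At every point, the asymptotic Maslov index equals $2\alpha/\pi$, equals $-\alpha/\pi$, or does not exist.
\item[(2)] The only recurrent points are finitely many hyperbolic equilibria.
\end{enumerate}
In particular, no point and no ergodic $\phi_1$-invariant probability measure has zero index.
\end{theorem}

\noindent Every compact set has a relatively compact forward orbit under this flow, so the boundedness hypothesis of \cite{AFR} holds for every $\mathcal L$. Moreover, the example can be taken close to a system that twists the vertical.

\begin{corollary}\label{cor:1}
Let $d\ge 3$ and $\alpha>0$. There is a Hamiltonian whose flow \eqref{eq:sys} twists the vertical and which is a uniform limit of Hamiltonians satisfying the conclusion of Theorem \ref{thm:1}.
\end{corollary}

\noindent To prove Theorem \ref{thm:1} we replace a repelling periodic orbit of the zero section by a heteroclinic cycle of four saddle-foci, grouped in two pairs. In each pair, the first equilibrium turns a normal plane and the second turns it back. The two turns cancel exactly along a Lagrangian surface, which leaves a return map that can be computed. An orbit that follows the cycle forever spends near each equilibrium a time comparable to its whole past. Its index therefore makes excursions of linear size at intermediate times, which is what the twist condition forbids.

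Heteroclinic cycles with divergent time averages go back to Bowen, see \cite{Gau,Tak}. Cancelling a rotation by a second obstacle is the idea of Wilson's plug \cite{Wil}, adapted to Hamiltonian systems by Ginzburg \cite{Gin}. Our planar building block is a Cherry cell \cite{Che}. Other plugs for Liouville flows appear in \cite{BCHH,BC}.

\medskip
A second construction deals with ergodic measures in the conservative case. We write $\T=\R/2\pi\Z$.

\begin{theorem}\label{thm:2}
Let $d\ge2$. There is a smooth complete autonomous Hamiltonian flow on $T^*\T^d$ for which the orbit of the zero section has compact closure, and every recurrent point of this closure has a non-zero asymptotic Maslov index. If $d\ge3$, the flow can be chosen so that every recurrent point of $T^*\T^d$ has a non-zero index. In that case no ergodic $\phi_1$-invariant probability measure has zero index.
\end{theorem}

Section \ref{sec:2} recalls the definition of the index and the rules used to compute it. Section \ref{sec:3} proves Theorem \ref{thm:1} and Corollary \ref{cor:1} from Propositions \ref{prop:A} and \ref{prop:B}. The flow is built in Subsections \ref{ss:cells}--\ref{ss:global}, and the orbits that follow the cycle are studied in Subsection \ref{ss:circ}. Section \ref{sec:4} proves Theorem \ref{thm:2}.

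\section{Notation, main definitions and first properties of the index}\label{sec:2}

A Riemannian metric on $M$ induces a Hermitian structure on $T(T^*M)$. In flat coordinates we identify a conjugate pair $(x,y)$ with $x+iy$. Every Lagrangian subspace $L$ is the image of the vertical under a unitary map $A$, and $\Delta(L)=(\det A)^2$ depends only on $L$.

\begin{definition}
Let $L$ be a Lagrangian subspace at $z\in T^*M$. We denote by $\ind(L;t_1,t_2)$ the variation of a continuous argument of $\Delta(D\phi_tL)$ for $t\in[t_1,t_2]$, divided by $2\pi$. Whenever the limit exists, we set
\[
\DMI(z)=\lim_{t\to+\infty}\frac{\ind(L;0,t)}{t}.
\]
\end{definition}

\begin{remark}\label{rem:cross}
Up to a sign convention, $\ind$ differs by a bounded amount from the algebraic number of crossings with the vertical. The definition therefore agrees with the one in \cite{AFR}. For a compactly supported ergodic measure, $\DMI$ is almost everywhere equal to the index of the measure.
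\end{remark}

\noindent The following properties are standard; see \cite{Rue,CGIP,AFR}.

\begin{property}\label{pr:1}
The quantity $\ind$ is additive in time. Replacing $L$ by another Lagrangian subspace at the same point changes it by a bounded amount. In particular $\DMI(z)$ does not depend on $L$.
\end{property}

\begin{property}\label{pr:2}
Let $\Phi$ be a symplectic change of coordinates on an open set $O$. Suppose that $O$ is simply connected, or that $\Phi$ is symplectically isotopic to the inclusion. For orbit segments in $O$ with endpoints in a fixed compact subset of $O$, computing $\ind$ in the new coordinates changes it by a bounded amount. Indeed, the quotient of the two functions $\Delta$ has a continuous logarithm.
\end{property}

\begin{property}\label{pr:3}
For a product flow and a product subspace, $\ind$ is the sum of the indices of the factors. In the plane, $\ind$ is the angle swept by a line, divided by $\pi$.
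\end{property}

\noindent Along a regular orbit of a planar flow we take for this line the tangent to the orbit. The index is then the angle variation along an invariant curve, as in \cite[Section 4]{Flo}.

\begin{example}\label{ex:lin}
A diagonal linear flow has bounded index. The flow of $\dot u=(ia-b)u$ on $\C$, with $a,b\in\R$, has index $at/\pi$ on an interval of length $t$. By the Turning Tangent Theorem, a closed orbit of period $\tau$ of a planar flow has $\DMI=\pm2/\tau$.
\end{example}

\noindent A point is \emph{recurrent} if it belongs to its own $\omega$-limit set. By Poincar\'e's theorem, every $\phi_1$-invariant probability measure is carried by the recurrent points.

\section{Dissipative flows without points of zero index}\label{sec:3}

The vector field associated with $(\alpha H,\alpha)$ is $\alpha$ times the one associated with $(H,1)$. We therefore take $\alpha=1$ in this section.

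The Hamiltonian $H$ will depend on a large parameter $T$. It will be a bounded perturbation of $H_0=\langle p,X\rangle$, where $X$ is a vector field on $M$. Most of the construction takes place over a solid torus
\[
N=(\R/2T\Z)\times\{x\in\R^{d-1}:|x|\le R\}\subset M,
\]
with coordinates $(q,x)$ and momenta $(p,y)$. Let $z_*$ be the point where all these coordinates vanish. We call an orbit \emph{circulating} if it stays over $N$ for all $t\ge0$ and a lift of $q$ tends to $+\infty$ along it. Theorem \ref{thm:1} follows from two propositions about the Hamiltonian defined in \eqref{eq:H} below.

\begin{proposition}\label{prop:A}
The flow is complete. There are finitely many hyperbolic equilibria such that every orbit that is not circulating converges to one of them. Such an orbit has asymptotic index $2/\pi$ or $-1/\pi$.
\end{proposition}

\begin{proposition}\label{prop:B}
If $T$ is large enough, every circulating orbit accumulates on $z_*$, is not recurrent, and has no asymptotic index.
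\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Items (1) and (2) are immediate from the two propositions. By (2), every ergodic measure is a Dirac mass at one of the equilibria, so its index is not zero.

Let $O$ be a relatively compact open set containing $z_*$ and the equilibria. Every orbit meets $O$ at arbitrarily large times. By compactness there is $t_0$ such that every point of $\overline O$ is mapped into $O$ at some time in $[1,t_0]$. The compact set $K=\phi_{[0,t_0]}(\overline O)$ is then forward invariant, and it absorbs every compact set in finite time. Hence $\bigcap_{t\ge0}\phi_t(K)$ is a compact global attractor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
For $\delta>0$, multiplication of the fibres by $\delta$ conjugates the flow of $H$ to the flow of $H_\delta(q,p)=\delta H(q,p/\delta)$. It preserves the vertical, hence the asymptotic index (Remark \ref{rem:cross}). Since $H-H_0$ is bounded, $H_\delta\to H_0$ uniformly as $\delta\to0$. The flow of $H_0$ sends fibres to fibres, so it satisfies the twist condition of \cite{AFR}, which does not ask for strict convexity.
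\end{proof}

\subsection{A first step: cells in the plane}\label{ss:cells}

\begin{definition}
A \emph{cell} is a smooth compactly supported function $B$ on $\R^2$, together with the flow \eqref{eq:sys} of $p+B$:
\begin{equation}\label{eq:cell}
\dot q=1+\partial_pB,\qquad \dot p=-\partial_qB-p .
\end{equation}
Outside the support of $B$, the function $P=e^qp$ is a first integral. An orbit \emph{enters with value $s$} if $P=s$ on it to the left of the support. It \emph{crosses} if it reaches the right of the support. In that case the \emph{holonomy} $\Pi(s)$ is the final value of $P$, and the \emph{delay} is $\sigma(s)=\int(1-\dot q)\,dt$.
\end{definition}

\noindent The flow multiplies areas by $e^{-t}$. Comparing the fluxes through two vertical lines gives
\begin{equation}\label{eq:flux}
\Pi'(s)=e^{-\sigma(s)}.
\end{equation}
The map $(q,p)\mapsto(q+c,e^{-c}p)$ moves a cell without changing $\Pi$ or $\sigma$. The \emph{reflected} cell $-B(q,-p)$ has holonomy $s\mapsto-\Pi(-s)$.

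\begin{lemma}\label{lem:reg}
Every compactly supported diffeomorphism $g$ of $\R$ is the holonomy of a cell in which all orbits pass the support in bounded time.
\end{lemma}

\begin{proof}
In the coordinates $(P,\xi)=(e^qp,e^{-q})$ the plane becomes the half $\{\xi>0\}$ of $T^*\R$. The field \eqref{eq:cell} with $B=0$ becomes $Y=-\xi\partial_\xi$. The cotangent lift $\hat g$ of $g$ preserves $Y$. It is the time-one map of a Hamiltonian $\xi\,b_t(P)$, with $b_t$ compactly supported.

Multiply this Hamiltonian by a function of $\xi$ that equals $1$ for $\xi\le1$ and $0$ for $\xi\ge2$. The new time-one map $\Phi$ preserves area. It equals $\hat g$ for small $\xi$, and it is the identity if $\xi$ or $|P|$ is large. Thus $\Phi_*Y-Y$ is divergence free and compactly supported in the plane, so it is the Hamiltonian field of a compactly supported function $B$. The orbits of $\Phi_*Y$ are the images under $\Phi$ of the lines $P=s$, and this gives the result.
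\end{proof}

\begin{lemma}\label{lem:cell}
Let $\Pi$ be a diffeomorphism of $(0,\infty)$ with $\Pi(s)=s^2/2$ for small $s$ and $\Pi(s)=s$ for large $s$. There is a cell with the following properties.
\begin{enumerate}
\item[(1)] The orbits entering with a value $s>0$ cross, with holonomy $\Pi(s)$. For some $s_0>0$, the orbits entering with a value in $[-s_0,0]$ do not cross.
\item[(2)] There are exactly two equilibria, both hyperbolic. Every orbit converges to one of them or escapes to the right.
\item[(3)] The index of orbit segments is uniformly bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth function $v$, equal to $1$ outside a compact set, with $v'>-1$ and with exactly two zeros $q_1<q_2$. We require $v'(q_1)<0$ and $v(q)=q-q_2$ near $q_2$. Choose a smooth compactly supported function $\eta$ with $\eta(p)=p$ near $0$ and $0\le\eta(p)/p\le1$. For the cell $B_0=(v(q)-1)\eta(p)$ the equations are
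\[
\dot q=1+(v(q)-1)\eta'(p),\qquad \dot p=-\Big(1+v'(q)\frac{\eta(p)}p\Big)p .
\]
So $|p|$ decreases at a uniform exponential rate, and $\dot q=v(q)$ once $|p|$ is small. This gives (2) for $B_0$, with a sink $(q_1,0)$ and a saddle $(q_2,0)$. Along $\{p=0\}$ the horizontal direction is invariant, and elsewhere the velocity is never horizontal. By Properties \ref{pr:1} and \ref{pr:3}, (3) holds for $B_0$.

Follow backwards the stable separatrix of the saddle that lies in $\{p>0\}$. It leaves the strip where $\eta\ne0$, so it enters the cell with some value $s_*>0$. Together with the saddle and the half-line $\{q>q_2,\ p=0\}$, it forms a properly embedded invariant line. The sink lies below this line. The part of $\{p>0\}$ to the right of the support lies above it. Hence the orbits entering with $s>s_*$ cross, and those entering with $s\in[0,s_*]$ do not.

Let $\Pi_0$ be the holonomy on $(s_*,\infty)$. It has positive derivative and is the identity for large $s$. Near the saddle the flow is linear, with first integral $(q-q_2)^2p$. The transitions along the two separatrices are smooth. So for $s>s_*$ close to $s_*$ we have $\Pi_0(s)=g_2(g_1(s)^2)$, where $g_1,g_2$ are increasing germs of diffeomorphisms with $g_1(s_*)=g_2(0)=0$. Equivalently, $\Pi_0=k^2/2$ for a smooth germ $k$ with $k(s_*)=0$ and $k'(s_*)>0$.

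The map $\Pi_0^{-1}\circ\Pi$ therefore equals $k^{-1}$ near $0$ and the identity near $+\infty$. It extends to a compactly supported diffeomorphism $g$ of $\R$ with $g(0)=s_*$. Placing the cell of Lemma \ref{lem:reg} for $g$ to the left of $B_0$ gives (1), and preserves (2) and (3).
\end{proof}

\subsection{A plug made of two cells}\label{ss:plug}

Fix a smooth function $\kappa:(0,\infty)\to(0,\infty)$ such that
\[
\kappa(s)=s\ \text{ near }0,\qquad \kappa(s)=1\ \text{ for large }s,\qquad \int_0^\infty(\kappa-1)\,ds=0,\qquad \kappa+3s\kappa'>0 .
\]
To obtain one, take a non-decreasing $\kappa_0$ with the first two properties and put $D=\int_0^\infty(1-\kappa_0)\,ds$. Then add $\frac Dn\beta(s/n)$, where $\beta\ge0$ is supported in $(1,2)$ and has integral $1$, and $n$ is large. Set
\[
\Pi_+(s)=\int_0^s\kappa,\qquad b(s)=\tfrac32s\kappa(s)-\Pi_+(s).
\]
We have $b'=(\kappa+3s\kappa')/2>0$. Moreover $b(s)=s^2$ near $0$ and $b(s)=s/2$ for large $s$. So we can define $\Pi_-$ on $(0,\infty)$ by the first of the following identities, and the second follows by differentiation:
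\begin{equation}\label{eq:Pi-}
\Pi_-(b(s))=\tfrac12s\kappa(s)^3,\qquad \Pi_-'(b(s))=\kappa(s)^2 .
\end{equation}
Both $\Pi_+$ and $\Pi_-$ satisfy the hypotheses of Lemma \ref{lem:cell}. Let $B_+$ be a cell for $\Pi_+$, and let $B_-$ be the reflection of a cell for $\Pi_-$. We move them so that their supports lie in $\{0<q<\ell_1\}$ and $\{\ell_1<q<\ell\}$ respectively.

Consider $\R^2\times\C$ with symplectic coordinates $(q,E,u)$, put $I=|u|^2/2$, and start from the flow
\begin{equation}\label{eq:free}
\dot q=1,\qquad \dot E=-E,\qquad \dot u=-u/2 .
\end{equation}
It has the first integrals $G=e^qE$ and $U=e^{q/2}u$. The \emph{plug} is obtained by adding to \eqref{eq:free} the Hamiltonian field of the compactly supported function
\[
\mathcal B(q,E,u)=\chi(I)\big(B_+(q,E+2I)+B_-(q,E-I)\big).
\]
Here $\chi$ has compact support and equals $1$ on $[0,n_0]$. The number $n_0$ is so large that $|P|<n_0/2$ on the supports of both cells. Since $\mathcal B$ is invariant under rotations of $u$, we have $\dot I=-I$ everywhere.

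Put $a_+=2$ and $a_-=-1$. Fix one of the two cells, and write $B=B_\pm$ and $a=a_\pm$. Over its $q$-interval, and where $\chi=1$, the pair $(q,E+aI)$ solves \eqref{eq:cell}, while
\[
\dot u=\big(ia(1-\dot q)-\tfrac12\big)u .
\]
An orbit with data $(G,U)$ thus enters the cell with value $s=G+a|U|^2/2$. If it crosses, its data change according to
\begin{equation}\label{eq:one}
U\mapsto e^{(ia-1/2)\sigma(s)}U,\qquad G\mapsto\Pi(s)-a\,e^{-\sigma(s)}|U|^2/2,
\end{equation}
where $\Pi$ and $\sigma$ are the holonomy and the delay of $B$.

\begin{remark}\label{rem:rate}
The coordinates $(q,E+aI,e^{iaq}u)$ are symplectic, since they are given by the time-one map of the Hamiltonian $-aqI$. In them the flow above is the product of the cell and of the linear flow with exponent $ia-\frac12$. By Lemma \ref{lem:cell}(3) and Example \ref{ex:lin}, a segment of duration $t$ has index $at/\pi+O(1)$ in these coordinates.
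\end{remark}

\begin{lemma}\label{lem:plug}
Consider an orbit entering the plug at $q=0$ with data $(G,U)$, and put $r=|U|$. If it crosses both cells, denote by $(\hat G,\hat U)$ its final data, by $\sigma_\pm$ the two delays, and put $\sigma=\sigma_++\sigma_-$.
\begin{enumerate}
\item[(1)] If $G=0$ and $r>0$, the orbit crosses, $\hat G=0$ and $\hat U=\kappa(r^2)^{3/2}U$.
\item[(2)] There is $\varepsilon_0\in(0,\frac12)$ with the following property. If $|G|,r\le\varepsilon_0$ and the orbit crosses, then $s_+=r^2+G$ and $s_-=r^2-G/2$ are positive, and
\[
e^{-\sigma_+}=s_+,\qquad e^{-\sigma_-}=s_+s_-,\qquad \hat G=\tfrac14e^{-\sigma}G,\qquad \hat U=e^{-\sigma/2+i\theta}U,
\]
where $\theta=\log(s_-/s_+)$. Moreover
\begin{equation}\label{eq:small}
s_+<3r^2,\qquad s_-<1,\qquad e^{-\sigma}\le r^2,\qquad r^2|\sin\theta|\le3|G| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $s=r^2$. If $s\ge n_0$, the orbit of \eqref{eq:free} misses the support of $\mathcal B$, and $\kappa(s)=1$. Otherwise $\chi=1$ along the orbit, and we apply \eqref{eq:one} twice.

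The orbit enters $B_+$ with value $s$. It leaves with $e^{-\sigma_+}=\kappa(s)$, $|U|^2=s\kappa(s)$ and $G=\Pi_+(s)-s\kappa(s)$. It then enters $B_-$ with value $-b(s)<0$, so it crosses. By \eqref{eq:flux} and \eqref{eq:Pi-} we get $\sigma_-=2\sigma_+$ and
\[
\hat G=-\Pi_-(b(s))+\tfrac12s\kappa(s)^3=0.
\]
The total angle is $2\sigma_+-\sigma_-=0$, and $e^{-\sigma/2}=\kappa(s)^{3/2}$.

(2) The orbit enters $B_+$ with the small value $s_+$. This value is positive, by Lemma \ref{lem:cell}(1). So $e^{-\sigma_+}=s_+$, and the orbit leaves with $|U|^2=s_+r^2$ and $G=s_+^2/2-s_+r^2$. It enters $B_-$ with the small value
\[
\tfrac12s_+^2-\tfrac32s_+r^2=-s_+s_- .
\]
Since it crosses, $s_->0$ and $e^{-\sigma_-}=s_+s_-$. Then
\[
\hat G=-\tfrac12(s_+s_-)^2+\tfrac12s_+^2s_-r^2=\tfrac14s_+^2s_-G,\qquad 2\sigma_+-\sigma_-=\log(s_-/s_+).
\]
Positivity of $s_\pm$ means that $r>0$ and $\gamma=G/r^2\in(-1,2)$. So $s_+<3r^2$ and $s_-<\frac32r^2$, whence $e^{-\sigma}<\frac{27}2r^6\le r^2$. Finally, $\theta=\log\frac{1-\gamma/2}{1+\gamma}$ satisfies $|\theta|\le3|\gamma|$ for $|\gamma|\le\frac12$. For $|\gamma|>\frac12$ we have $|\sin\theta|\le2|\gamma|$.
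\end{proof}

\subsection{The global flow and Proposition \ref{prop:A}}\label{ss:global}

Let $T>\ell$. We identify a tubular neighbourhood of a small circle in $M$ with $N$; the radius $R$ is fixed below. On a neighbourhood of $N$ put $X=\partial_q+x\cdot\partial_x$.

The closure $M'$ of $M\setminus N$ is connected. It therefore carries a Morse function $f$ that takes its maximum exactly on $\partial M'$, is regular there, and has no critical point of index $d$ (apply \cite[Theorem 8.1]{Mil} to $-f$). Near each critical point $c$ choose Morse coordinates in which $f=f(c)+|x^s|^2-|x^u|^2$. The first coordinate $x_1$ can be taken among the $x^s$. By a partition of unity, extend $X$ to $M$ so that $df(X)<0$ on $M'$ away from the critical points. We also require that
\[
X=-\tfrac12x^s\cdot\partial_{x^s}+\tfrac12x^u\cdot\partial_{x^u}
\]
on disjoint balls $\{|x|\le\delta\}$ around the critical points, contained in the interior of $M'$. We now perturb $H_0=\langle p,X\rangle$ in two ways.

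\emph{Over $N$.} The flow of $H_0$ is given by
\begin{equation}\label{eq:tube}
\dot q=1,\qquad\dot p=-p,\qquad\dot x=x,\qquad\dot y=-2y .
\end{equation}
For $j=1,2$, on a neighbourhood of the window $0\le q_j\le\ell$, where $q_j=q-(j-1)T$, put
\begin{equation}\label{eq:chart}
E=p+\tfrac32x_jy_j,\qquad u=e^{-3q_j/2}x_j+i\,e^{3q_j/2}y_j .
\end{equation}
Let $(x^*,y^*)$ denote the pairs $(x_i,y_i)$ with $i\ne j$. Direct computation shows that $(q_j,E,u,x^*,y^*)$ are symplectic coordinates, and that $(q_j,E,u)$ solves \eqref{eq:free} under the flow \eqref{eq:tube}. Let
\[
\mathcal B_j=\mathcal B(q_j,E,u)\,\chi_0(x^*),
\]
where $\chi_0=1$ for $|x^*|\le1$ and $\chi_0=0$ for $|x^*|\ge2$. Choose $R$ so large that $\mathcal B_j$ is supported over the interior of $N$. This choice does not depend on $T$.

\emph{Near a critical point $c$.} Put $w=x_1+iy_1$, and let $x^*$ denote the other base coordinates. Let
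\[
\mathcal R_c=\beta_c(|w|^2/2)\,\chi_c(x^*),
\]
where $\beta_c(I)=I$ and $\chi_c=1$ near $0$, and the support of $\mathcal R_c$ lies in $\{|w|\le\delta/10,\ |x^*|\le\delta/10\}$.

Finally, set
\begin{equation}\label{eq:H}
H=H_0+\mathcal B_1+\mathcal B_2+\sum_c\mathcal R_c .
\end{equation}
None of the added terms depends on the corresponding momenta $y^*$, so none of them affects the equation of $x^*$.

\begin{proof}[Proof of Proposition \ref{prop:A}]
The added terms and their Hamiltonian fields are bounded in the charts above, and the field of $H_0$ is linear in the momenta. So the flow is complete.

Consider first an orbit that does not stay over $N$. Since $X$ points out of $N$ along $\partial N$, the orbit eventually stays over $M'$. Over the ball around $c$, the quantity $|w|$ decays like $e^{-t/2}$ and $x^*$ follows $X$. Suppose that the orbit meets the support of $\mathcal R_c$, where $f\ge f(c)-\delta^2/100$. There are two cases.
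\begin{itemize}
\item If $x^u=0$, the orbit stays over the ball. The cutoffs eventually become inactive, and the orbit converges to $(c,0)$.
\item If $x^u\ne0$, the orbit leaves the ball with $|x^s|\le\delta/5$. At that moment $f$ has dropped by at least $\delta^2/2$.
\end{itemize}
Outside the supports $f$ does not increase, so the second case occurs finitely many times. If the orbit eventually follows the flow of $H_0$, its projection converges to some $c$, and the momenta decay in the linear chart. In all cases the orbit converges to a point $(c,0)$. Near this point the flow is the product of $\dot w=(-i-\frac12)w$ and of a hyperbolic diagonal flow. The index is therefore $-1/\pi$.

Consider now an orbit that stays over $N$ and is not circulating. We have $\dot q=1$ outside the two windows and on the levels $q_j=0,\ell_1,\ell$. So the orbit eventually remains in the $q$-interval of a single cell $B_\pm$. There $\dot x^*=x^*$, which forces $x^*=0$, and $\dot I=-I$. Both cutoffs are thus eventually equal to $1$ near the orbit. By Lemma \ref{lem:cell}(2) and Remark \ref{rem:rate}, the orbit converges to one of the two hyperbolic equilibria given by this cell. By Properties \ref{pr:2} and \ref{pr:3}, its index is $a_\pm/\pi$.
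\end{proof}

\subsection{The circulating orbits and Proposition \ref{prop:B}}\label{ss:circ}

Fix a circulating orbit. It crosses the two plugs alternately. Let $t_k$ be the time of its $k$-th entry into a window, and let $j=j(k)\in\{1,2\}$ be the number of that window. By \eqref{eq:chart}, the entry data are
\[
G=p+\tfrac32x_jy_j,\qquad U=x_j+iy_j .
\]
We write $r_k=|U|$, and $\sigma_k$ for the total delay, so that $t_{k+1}-t_k=T+\sigma_k$. The coordinates $x_i$ with $i\ge3$ always satisfy $\dot x_i=x_i$, so they vanish.

\begin{lemma}\label{lem:near}
If $T$ is large enough, then $\chi_0=1$ near the orbit during every crossing, and $|G|,r_k\le\varepsilon_0$ for all large $k$.
\end{lemma}

\begin{proof}
Between two windows the orbit follows \eqref{eq:tube} for a time $T-\ell$, and it stays over $N$. So at every exit
\begin{equation}\label{eq:exit}
|x|\le Re^{-(T-\ell)} .
\end{equation}
Since $|x^*|$ does not decrease during a crossing, the first assertion follows. In particular $\dot y^*=-2y^*$ during the crossings, and $(q_j,E,u)$ follows the plug.

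As $\mathcal B$ has compact support, a crossing increases $|p|+|y|$ by at most a constant $C_0$ that does not depend on $T$. The passage to the next window multiplies $|p|+|y|$ by at most $e^{-(T-\ell)}$. For large $T$ and all large $k$ we therefore have
\begin{equation}\label{eq:entry}
|p|+|y|\le3C_0e^{-(T-\ell)}\quad\text{at time }t_k .
\end{equation}
By Lemma \ref{lem:plug}(1), the orbits of the plug that enter with $p=y_j=0$ and $\varepsilon_0/2\le|x_j|\le R$ cross, and they exit with $x_j\ne0$. This set of entries is compact. So there is $c>0$, independent of $T$, such that entries with $|p|+|y_j|\le c$ and $\varepsilon_0/2\le|x_j|\le R$ exit with $|x_j|\ge c$. For large $T$, \eqref{eq:exit} and \eqref{eq:entry} thus force $|x_j|<\varepsilon_0/2$ at time $t_k$. Together with \eqref{eq:entry}, this gives the second assertion.
\end{proof}

\noindent From now on we discard finitely many crossings, so that Lemma \ref{lem:plug}(2) applies to all of them. In particular $0<r_k<\frac12$ and $\sigma_k\ge\log4$.

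Write $\hat U=\hat x+i\hat y$. The entry at time $t_{k+1}$ is obtained by applying \eqref{eq:tube} for a time $T$ to the point with coordinates
\begin{equation}\label{eq:virtual}
\hat p=\hat G-\tfrac32\hat x\hat y,\qquad(\hat x,\hat y)\ \text{ in the $j$-th plane},\qquad(e^{\sigma_k}x^*,\,e^{-2\sigma_k}y^*).
\end{equation}
Let $m_k$ be the value at time $t_k$ of
\[
m=|p|+|x_1y_1|+|x_2y_2|+y_1^2+y_2^2 .
\]
Note that $|G|\le\frac32m_k$.

\begin{lemma}\label{lem:m}
If $T$ is large enough, then $m_{k+1}\le e^{-T/2-\sigma_k}m_k$.
\end{lemma}

\begin{proof}
From $\hat U=e^{-\sigma_k/2+i\theta}(x_j+iy_j)$ and \eqref{eq:small} we obtain
\begin{align}
|\hat x\hat y|&\le e^{-\sigma_k}\big(|x_jy_j|+r_k^2|\sin\theta|\big)\le e^{-\sigma_k}\big(|x_jy_j|+3|G|\big),\notag\\
\hat y^2&\le e^{-\sigma_k}\big(2y_j^2+2r_k^2\sin^2\theta\big)\le e^{-\sigma_k}\big(2y_j^2+6|G|\big)\le11\,e^{-\sigma_k}m_k.\label{eq:yhat}
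\end{align}
Also $\hat G=e^{-\sigma_k}G/4$. Hence the value of $m$ at the point \eqref{eq:virtual} is at most $C_1e^{-\sigma_k}m_k$, for an absolute constant $C_1$. The flow \eqref{eq:tube} for a time $T$ multiplies $m$ by at most $e^{-T}$. It suffices to take $e^{T/2}\ge C_1$.
\end{proof}

\begin{lemma}\label{lem:r}
For every $k$ we have $r_k^2\le24\,m_k$.
\end{lemma}

\begin{proof}
Suppose that $r_k^2>24m_k$. Then $|G|<r_k^2/16$, so $s_\pm\le2r_k^2$ and $e^{-\sigma_k}\le8r_k^6$. By \eqref{eq:yhat},
\[
\hat x^2=e^{-\sigma_k}r_k^2-\hat y^2\ge\tfrac12e^{-\sigma_k}r_k^2\ge\tfrac14e^{-4\sigma_k/3}.
\]
During the next crossing, $x_j$ is one of the coordinates $x^*$. At time $t_{k+2}$ it therefore has modulus $e^{2T+\sigma_{k+1}}|\hat x|$, and this is at most $r_{k+2}<\frac12$. It follows that
\[
\sigma_{k+1}\le\tfrac23\sigma_k .
\]
Using \eqref{eq:small}, the inequality $24m_k<r_k^2<1$ and Lemma \ref{lem:m}, we deduce
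\[
r_{k+1}^2\ge e^{-\sigma_{k+1}}\ge e^{-\sigma_k}>24\,e^{-\sigma_k}m_k\ge24\,m_{k+1}.
\]
So the assumption passes from $k$ to $k+1$. By induction $\sigma_n\to0$, which contradicts $\sigma_n\ge\log4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Below, $C$ denotes constants that may depend on the orbit but not on $k$. Lemma \ref{lem:m} gives $m_{k+1}\le e^{-(t_{k+1}-t_k)/2}m_k$. With Lemma \ref{lem:r} we obtain
\begin{equation}\label{eq:decay}
r_k^2\le24\,m_k\le Ce^{-t_k/2}.
\end{equation}
At time $t_k$ we also have $|x^*|\le r_{k+1}$, and the momenta $y_i$ with $i\ge3$ decay exponentially. So the entries into the first window converge to $z_*$. They are different from $z_*$, because $r_k>0$. The section $\{q=0\}$ is transverse to the flow, so the orbit is not recurrent.

By Lemma \ref{lem:plug}(2) and \eqref{eq:decay}, the two delays of the $k$-th crossing satisfy
\[
\sigma_-\ge\sigma_+\ge-\log(3r_k^2)\ge t_k/2-C .
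\]
Let $J_k^+$ and $J_k^-$ be the time intervals spent in the $q$-intervals of the two cells during this crossing. Their lengths are $|J_k^\pm|=\sigma_\pm+O(1)$. Consequently $|J_k^\pm|\to\infty$ and
\[
\max J_k^\pm\le4|J_k^\pm|+C .
\]
Suppose that $\ind(L;0,t)=\rho t+o(t)$. By the last inequality, the index on $J_k^\pm$ is then $(\rho+o(1))|J_k^\pm|$. On the other hand, by Remark \ref{rem:rate} and Properties \ref{pr:1}--\ref{pr:3}, it equals $a_\pm|J_k^\pm|/\pi+O(1)$. So $\rho$ equals both $2/\pi$ and $-1/\pi$, which is absurd.
\end{proof}

\section{Hamiltonian flows without ergodic measures of zero index}\label{sec:4}

In this section $\alpha=0$. We start from a flow on the annulus whose only recurrent points of zero index are isolated saddles, and we multiply it by a circle. We then modify the circle over each saddle so that it becomes a cycle of two equilibria that rotate in opposite directions.

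Let $W=T^*\T$, with coordinates $w=(x,y)$, and let $h_0=\cos x+\cos y$. Let $S$ be the set of saddles of $h_0$. Around each of them take a small disc, of a fixed radius less than $1$, and let $I$ be half the squared distance to its centre. Choose smooth functions $\psi,a,b$ on $W$ that are functions of $I$ in each disc, and such that:
\begin{itemize}
\item $\psi=b=1$ and $a=0$ outside the discs and near their boundaries;
\item $a=b=I$ near $S$, and $b>0$ on $W\setminus S$;
\item $\psi$ is non-decreasing in $I$, positive on $W\setminus S$, and flat at $S$.
\end{itemize}
Put $h=\psi h_0$. Let $D\subset W$ be the union of the two squares $\{|x|+|y|\le\pi\}$ and $\{|x-\pi|+|y-\pi|\le\pi\}$. Their sides lie in $\{h=0\}$. The set $D$ is compact, is invariant under the flow of $h$, and contains the circle $\{y=\pi/2\}$.

\begin{lemma}\label{lem:h}
Every recurrent point of the flow of $h$ in $D\setminus S$ is an equilibrium or is periodic, and has a non-zero asymptotic index.
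\end{lemma}

\begin{proof}
In coordinates $(\xi,\zeta)$ centred at a saddle, $h_0=\pm(\cos\zeta-\cos\xi)$. In the disc, the radial derivative of $h_0$ has the same sign as $h_0$, so $dh\ne0$ where $h_0\ne0$. Where $h_0=0$ we have $dh=\psi\,dh_0$. Hence the critical points of $h$ in $D\setminus S$ are the centres of the two squares, where the linearized flow is a non-trivial rotation. The other orbits with $h\ne0$ are simple closed curves inside an open square. The remaining orbits converge to $S$. We conclude by Example \ref{ex:lin}.
\end{proof}

On $T^*\T\times W$, with coordinates $(q,p,w)$, define
\[
F=p^3+\big(\cos^2q+b(w)\big)p-a(w)\sin q .
\]
This function is strictly increasing in $p$. So $\{F=0\}$ is the graph $p=Q(q,w)$ of a continuous function $Q$. This function is odd in $q$, depends on $w$ only through $I$, and vanishes outside the discs. Since $\partial_pF\ge b$, it is smooth for $w\notin S$. By implicit differentiation, each of its derivatives is bounded near $S$ by a power of $1/I$.

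Because $Q$ is odd, $\Gamma(q,w)=\int_0^qQ(q',w)\,dq'$ is $2\pi$-periodic in $q$. The time-one map of the Hamiltonian $\Gamma$ on $T^*\T\times(W\setminus S)$ is
\[
\Psi(q,p,w)=\big(q,\ p-Q(q,w),\ \rho_q(w)\big).
\]
Here $\rho_q$ turns each circle $\{I=\mathrm{const}\}$ by the angle $-\partial_I\Gamma$, and it is the identity outside the discs. We extend $\rho_q$ continuously by the identity on $S$.

The map $\rho_q$ preserves $I$, its derivatives grow at most like powers of $1/I$, and $h$ is flat at $S$. Therefore $h(\rho_q(w))$ is a smooth function of $(q,w)$, flat along $\T\times S$. Put
\[
H_2=F+h(\rho_q(w)),\qquad K=\{F=0,\ \rho_q(w)\in D\}.
\]
The set $K$ is compact and contains the Lagrangian graph $\mathcal L=\{p=0,\ y=\pi/2\}$.

\begin{lemma}\label{lem:K}
The set $K$ is invariant under the flow of $H_2$. Every recurrent point of $K$ has a non-zero asymptotic index.
\end{lemma}

\begin{proof}
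Suppose first that $w\notin S$, and use the coordinates $(q,\hat p,\hat w)=\Psi(q,p,w)$. In them $F$ vanishes on $\{\hat p=0\}$, so $H_2=\hat p\,V+h(\hat w)$ for a smooth function $V$. The hypersurface $\{\hat p=0\}$ is thus invariant, and on it $\hat w$ follows the flow $(\phi_t^h)$ of $h$. For a line $L$ tangent to $W$, the linearized flow sends the Lagrangian subspace $\R\partial_q\oplus L$ to $\R\partial_q\oplus D\phi_t^h(L)$.

If the point is recurrent, so is $\hat w$. By Lemma \ref{lem:h}, the orbit then stays in a compact subset of the domain of $\Psi$. By Properties \ref{pr:2} and \ref{pr:3}, its index is that of $\hat w$, which is not zero.

Suppose now that $w\in S$. Then $p=0$, and the equations reduce to $\dot q=\cos^2q$, $\dot p=0$, $\dot w=0$. The only recurrent points are the equilibria $q=\pm\pi/2$. At these points the quadratic part of $H_2$ is $\mp I$, so the index is $\pm1/\pi$.
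\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Multiply $H_2$ by a compactly supported function that equals $1$ near $K$. A translation of $y$ sends $\mathcal L$ to the zero section and preserves the index. The case $d=2$ then follows from Lemma \ref{lem:K}.

Let $d\ge3$. Choose a smooth function $g\ge0$ on $T^*\T^2$ that vanishes exactly on $K$ and is constant outside a compact set. Let $(\theta,\eta)$ be coordinates on a third factor $T^*\T$, and put $\nu(\eta)=2+\tanh\eta$. On $T^*\T^d=T^*\T^2\times T^*\T\times T^*\T^{d-3}$ consider
\[
H=H_2(z)+g(z)^2\,\nu(\eta)\cos\theta .
\]
Its Hamiltonian field is bounded, hence complete. Along every orbit,
\[
\frac d{dt}\big(\nu(\eta)\sin\theta\big)=g(z)^2\,\nu(\eta)\nu'(\eta).
\]
This is non-negative, and it is positive when $z\notin K$. So all recurrent points lie in $K\times T^*\T^{d-2}$.

On this set the second term of $H$ vanishes together with its derivatives of order at most two. The flow and the linearized flow there are those of $H_2$, multiplied by the identity. Consequently, the product of $\mathcal L$ with the zero section has a relatively compact orbit. By Lemma \ref{lem:K}, every recurrent point has a non-zero index.

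Finally, an ergodic probability measure is carried by the recurrent points of one set $K\times\{\mathrm{point}\}$. It thus has compact support, and its index is not zero by Remark \ref{rem:cross}.
\end{proof}

\begin{remark}
Theorem \ref{thm:2} concerns recurrent points and ergodic measures only. Unlike Theorem \ref{thm:1}, it does not exclude non-recurrent points of zero index.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:1} needs two normal planes, each of which expands while the other one rotates. It therefore gives no information when $d\le2$. Arnaud, Florio and Roos also obtain a measure of zero index for time-periodic symplectic isotopies of the closed torus $\T^{2d}$. Our constructions use dissipation or escape to infinity, and they do not decide whether that measure can be chosen ergodic.
\end{remark}

\begin{thebibliography}{BCHH19}

\bibitem[AFR24]{AFR} M.-C. Arnaud, A. Florio and V. Roos. Vanishing asymptotic Maslov index for conformally symplectic flows. \emph{Ann. H. Lebesgue} 7 (2024), 307--355. Statements are numbered as in arXiv:2207.02155.

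\bibitem[ASZ26]{ASZ} M.-C. Arnaud, X. Su and M. Zavidovique. Integrability for conformally symplectic systems. arXiv:2609.06039.

\bibitem[BC21]{BC} J. Breen and A. Christian. Torus bundle Liouville domains are stably Weinstein. arXiv:2109.07615.

\bibitem[BCHH19]{BCHH} J. Breen, A. Christian, K. Honda and Y. Huang. Convex hypersurface theory in contact topology. arXiv:1907.06025.

\bibitem[Che38]{Che} T. M. Cherry. Analytic quasi-periodic curves of discontinuous type on a torus. \emph{Proc. London Math. Soc.} 44 (1938), 175--215.

\bibitem[CGIP03]{CGIP} G. Contreras, J.-M. Gambaudo, R. Iturriaga and G. P. Paternain. The asymptotic Maslov index and its applications. \emph{Ergodic Theory Dynam. Systems} 23 (2003), 1415--1443.

\bibitem[Flo20]{Flo} A. Florio. On the set of points of zero torsion for negative-torsion maps of the annulus. arXiv:2002.11953.

\bibitem[Gau92]{Gau} A. Gaunersdorfer. Time averages for heteroclinic attractors. \emph{SIAM J. Appl. Math.} 52 (1992), 1476--1489.

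\bibitem[Gin95]{Gin} V. L. Ginzburg. An embedding $S^{2n-1}\to\R^{2n}$, $2n-1\ge7$, whose Hamiltonian flow has no periodic trajectories. \emph{Internat. Math. Res. Notices} (1995), 83--97.

\bibitem[Mil65]{Mil} J. Milnor. \emph{Lectures on the h-cobordism theorem}. Princeton University Press, 1965.

\bibitem[Rue85]{Rue} D. Ruelle. Rotation numbers for diffeomorphisms and flows. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 42 (1985), 109--115.

\bibitem[Tak94]{Tak} F. Takens. Heteroclinic attractors: time averages and moduli of topological conjugacy. \emph{Bol. Soc. Brasil. Mat.} 25 (1994), 107--120.

\bibitem[Wil66]{Wil} F. W. Wilson. On the minimal sets of non-singular vector fields. \emph{Ann. of Math.} 84 (1966), 529--536.

\end{thebibliography}
\end{document}
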